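\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of well-posedness for the large portfolio SPDE with mean-reverting volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly and Kolliopoulos showed that the SPDE governing a large credit portfolio with mean-reverting stochastic volatility is well posed in a weighted Sobolev space on a half-plane. We give a short, self-contained proof. The solution is obtained by transporting the initial density along the flow of a single asset, and one energy inequality then gives both regularity and uniqueness. No Malliavin calculus, approximation of volatility paths, change of measure or SPDE existence theory is needed. The argument gives uniqueness in a larger class and places the solution in the unweighted space $H^1_0$. We also show that in two borderline cases, allowed by the original statement but not treated by its existence proof, a solution in the weighted space need not exist.
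\end{abstract}

\section{Introduction}

In a structural credit model, a firm defaults when its distance to default reaches zero. If many firms share a source of noise, the distribution of the survivors stays random in the large portfolio limit. Its density solves a stochastic partial differential equation (SPDE) with an absorbing boundary, and the mass absorbed is the loss from the portfolio. This approach was developed for constant volatility in \cite{BHHJR} and for CIR volatility in \cite{HK17}, where uniqueness was left open.

In the model of Hambly and Kolliopoulos \cite{HK}, the distance to default and the volatility of the $i$-th asset follow
\begin{equation}\label{model}
\begin{aligned}
dX^i_t&=\big(r-\tfrac12h^2(\sigma^i_t)\big)dt+h(\sigma^i_t)\Big(\sqrt{1-\rho_1^2}\,dW^i_t+\rho_1dW^0_t\Big),\\
d\sigma^i_t&=k(\theta-\sigma^i_t)dt+\xi q(\sigma^i_t)\Big(\sqrt{1-\rho_2^2}\,dB^i_t+\rho_2dB^0_t\Big),
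\end{aligned}
\end{equation}
until $X^i$ hits zero. The systemic Brownian motions $W^0,B^0$ have correlation $\rho_3$. With $a(y)=r-\frac12h^2(y)$, the limiting equation on $D=(0,\infty)\times\R$ is
\begin{equation}\label{spde}
\begin{aligned}
du={}&\Big[\tfrac12h^2u_{xx}+\rho(hqu)_{xy}+\tfrac12\xi^2(q^2u)_{yy}-au_x-\big(k(\theta-y)u\big)_y\Big]dt\\
&-\rho_1hu_x\,dW^0_t-\xi\rho_2(qu)_y\,dB^0_t,
\end{aligned}
\end{equation}
with $u=U_0$ at $t=0$ and $u=0$ at $x=0$. Independent idiosyncratic noises give $\rho=\xi\rho_1\rho_2\rho_3$, and correlating $W^i$ with $B^i$ gives the range
\begin{equation}\label{corr}
|\rho-\xi\rho_1\rho_2\rho_3|\le\xi\sqrt{1-\rho_1^2}\sqrt{1-\rho_2^2}.
\end{equation}

The main result of \cite{HK}, Theorem~6.1, asserts that this problem has a unique solution with $wu_x$ square integrable, where $w(x)=\min\{1,\sqrt x\}$, and that $wu_y$ is then square integrable too. It is the only proof of this result that we know. Existence is obtained there by bounding the conditional density of the volatility with Malliavin calculus, solving a one-dimensional SPDE along each volatility path through piecewise constant approximations, and importing a derivative estimate from the erratum to \cite{HK17}. Uniqueness uses an energy identity with weight $w^2$ and a Girsanov transformation.

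Our proof rests on two observations. First, the coefficients do not depend on $x$, and a change of variable makes the volatility noise additive. The flow of \eqref{model} then has a Jacobian bounded below by a deterministic constant, so it transports $L^2$ densities to $L^2$ densities. Second, the boundary can be handled throughout by the concave functions
\[
\phi_\lambda(x)=1-e^{-\lambda x},\qquad\lambda\to\infty .
\]
It\^o's formula for $\phi_\lambda(X_t)$ shows that the transported density vanishes at $x=0$ in an averaged sense. When $\phi_\lambda$ is the weight in the energy inequality, the term that required a change of measure in \cite{HK} is bounded by this same average, and so disappears in the limit.

We prove the uniqueness and regularity assertions of \cite[Theorem~6.1]{HK} under all of its hypotheses. We prove existence whenever $\inf h>0$ and \eqref{corr} is strict, and the solution then lies in $H^1_0(D)$, as hoped for in \cite[Remark~6.2]{HK}. Read literally, the theorem also asserts existence when $\inf h=0$ or when equality holds in \eqref{corr}. The existence proof in \cite{HK} covers neither case, since it uses a positive lower bound for $h$ and takes $\rho=\xi\rho_1\rho_2\rho_3$. We show that the assertion is false in general in both cases.

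Several ingredients are borrowed. Averaging over stochastic characteristics is a classical method \cite{KR}. For Dirichlet problems it appears in \cite{FS,GG}, where it represents solutions of non-degenerate equations with smooth coefficients in bounded domains. Uniqueness by smoothing and $L^2$ estimates follows \cite{KX,BHHJR}, and decay of the solution near the boundary is used for that purpose in \cite{HL}. The change of variable, the smoothing in the volatility variable and the use of a weight vanishing at $x=0$ come from \cite{HK}. Linearly growing drifts in the whole space are treated by another method in \cite{Kr}. No result from these papers is used in our proofs.

In Section~2 we formulate the problem and change variables. Section~3 constructs the solution, Section~4 derives the energy inequality and regularity, and Section~5 gives uniqueness and the final theorem. The two counterexamples are in the appendix, and the proof of the theorem does not depend on them.

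\section{The initial-boundary value problem}

Fix $T>0$. The pair $(W^0,B^0)$ is defined on $(\Omega^0,\mathcal F^0,\mathbb P^0)$ and is independent of a $\sigma$-algebra $\mathcal G^0$. The filtration is the completed one generated by $\mathcal G^0$, $W^0$ and $B^0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and we put $\LL=L^2(\Omega^0\times[0,T]\times D)$. The following standing assumption is implied by the hypotheses of \cite[Theorem~6.1]{HK}.

\begin{ass}\label{ass}
We have $\xi>0$, $\rho_1,\rho_2\in(-1,1)$ and \eqref{corr}. The function $h$ is bounded and measurable. The function $q\in C^2(\R)$ is bounded, $\inf q>0$, and $(1+|y|)q'$ and $q''$ are bounded. The initial function $U_0$ is $\mathcal G^0$-measurable, and $|y|^\alpha U_0\in L^2(\Omega^0\times D)$ for all $\alpha\ge0$.
\end{ass}

Let $Af=af_x+k(\theta-y)f_y+\frac12h^2f_{xx}+\rho hqf_{xy}+\frac12\xi^2q^2f_{yy}$, and define
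\[
\beta_u(\lambda)=\lambda\,\E\int_0^T\langle e^{-\lambda x},u_t^2\rangle\,dt .
\]
Here and below, the subscripts $t$ and $s$ on a process denote time.

\begin{defn}\label{def}
A \emph{weak solution} is a progressively measurable $u$ such that $|y|^\alpha u\in\LL$ for all $\alpha\ge0$, $\beta_u(\lambda)\to0$ as $\lambda\to\infty$, and for each $f\in C^2_c(D)$ and almost every $(\omega,t)$,
\begin{equation}\label{weak}
\begin{aligned}
\langle u_t,f\rangle={}&\langle U_0,f\rangle+\int_0^t\langle u_s,Af\rangle ds\\
&+\rho_1\int_0^t\langle u_s,hf_x\rangle dW^0_s+\xi\rho_2\int_0^t\langle u_s,qf_y\rangle dB^0_s .
\end{aligned}
\end{equation}
It is a \emph{regular solution} if, in addition, $wu_x\in\LL$,
\begin{equation}\label{bc}
\lim_{x\to0^+}\|u(\cdot,x,\cdot)\|_{L^2(\Omega^0\times[0,T]\times\R)}=0,
\end{equation}
and \eqref{weak} holds for all compactly supported $f\in C^2(\overline D)$ with $f(0,\cdot)=0$.
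\end{defn}

\begin{rem}
For $u\in\LL$, condition \eqref{bc} implies $\beta_u(\lambda)\to0$. Thus a regular solution is what \cite[Definition~5.1]{HK} calls an $\alpha$-solution for all $\alpha\ge0$. That definition lists test functions without compact support, which cannot always be paired with an $L^2$ function. Cutting off extends \eqref{weak} to all those for which the pairings converge, that is, for which $\langle(1+|y|)|u_t|,|f|+|\nabla f|+|\nabla^2f|\rangle$ is almost surely in $L^2(0,T)$.
\end{rem}

We now set $z=\int_0^y\frac{dy'}{\xi q(y')}$ and $p_t(x,z)=\xi q(y)u_t(x,y)$, so that $p\,dz=u\,dy$. We keep the names $h$ and $a$ for the coefficients as functions of $z$. By the chain rule, \eqref{weak} becomes
\begin{equation}\label{weakp}
\begin{aligned}
\langle p_t,f\rangle={}&\langle p_0,f\rangle+\int_0^t\langle p_s,\A f\rangle ds\\
&+\rho_1\int_0^t\langle p_s,hf_x\rangle dW^0_s+\rho_2\int_0^t\langle p_s,f_z\rangle dB^0_s,
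\end{aligned}
\end{equation}
where
\[
\A f=af_x+Vf_z+\tfrac12h^2f_{xx}+chf_{xz}+\tfrac12f_{zz},\qquad
c=\frac\rho\xi,\qquad V=\frac{k(\theta-y)}{\xi q}-\frac{\xi q'}2 .
\]
The derivative $V'=dV/dz=-k-k(\theta-y)q'/q-\frac12\xi^2qq''$ is continuous and bounded, and we put $L=\|V'\|_\infty$. Since $|z|$ is comparable to $|y|$, and $q$, $1/q$ and $q'$ are bounded, every integrability, boundary or Sobolev property considered in this paper holds for $u$ exactly when it holds for $p$. We therefore work with $p$.

With $\gamma=c-\rho_1\rho_2\rho_3$, condition \eqref{corr} says that the quadratic form
\[
\Gamma(\zeta_1,\zeta_2)=(1-\rho_1^2)\zeta_1^2+2\gamma\zeta_1\zeta_2+(1-\rho_2^2)\zeta_2^2
\]
is non-negative. The form is positive definite when \eqref{corr} is strict.

\section{Construction of the two-dimensional density}

By \eqref{corr}, we can take Brownian motions $W^1,B^1$ with correlation $\gamma/\sqrt{(1-\rho_1^2)(1-\rho_2^2)}$ on a second probability space $\Omega^1$. We work on $\Omega^0\times\Omega^1$ and write $\E^1$ for integration over $\Omega^1$. The Brownian motions
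\[
W=\rho_1W^0+\sqrt{1-\rho_1^2}\,W^1,\qquad B=\rho_2B^0+\sqrt{1-\rho_2^2}\,B^1
\]
have correlation $c$. Hence $\A$ is the generator of the process $\Phi_t(x,z)=(X_t,Z_t)$ given by
\[
Z_t=z+\int_0^tV(Z_s)ds+B_t,\qquad X_t=x+\int_0^ta(Z_s)ds+\int_0^th(Z_s)dW_s .
\]
We take a version of the stochastic integral that is jointly measurable in $z$, and we let $\tau=\inf\{t\ge0:X_t\le0\}$.

The equation for $Z$ is solved path by path, and $z\mapsto Z_t$ is a $C^1$ diffeomorphism of $\R$ with derivative
\[
J_t=\exp\Big(\int_0^tV'(Z_s)ds\Big)\ge e^{-Lt}.
\]
For fixed $z$, the map $x\mapsto X_t$ is a translation. So $\Phi_t$ is a bijection of $\R^2$, and integrating first in $x$ gives $\int g(\Phi_t)J_t\,dx\,dz=\int g\,dx\,dz$. We define $P_t$ and $p_t$ by
\begin{equation}\label{formula}
P_t\circ\Phi_t=\frac{p_0\,\I_{\{\tau>t\}}}{J_t},\qquad p_t=\E^1[P_t],
\end{equation}
with $p_0$ extended by zero outside $D$. Then $P_t$ vanishes outside $D$, and for $f\in L^2(D)$ and $g\ge0$,
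\begin{equation}\label{push}
\langle P_t,f\rangle=\big\langle p_0,f(\Phi_t)\I_{\{\tau>t\}}\big\rangle,\qquad
\langle P_t^2,g\rangle\le e^{Lt}\big\langle p_0^2,g(\Phi_t)\I_{\{\tau>t\}}\big\rangle .
\end{equation}

\begin{thm}\label{exist}
If $h_0=\inf h>0$, then \eqref{formula} defines a weak solution. It satisfies \eqref{weakp} for every compactly supported $f\in C^2(\overline D)$ with $f(0,\cdot)=0$.
\end{thm}

\begin{proof}
Since $p_0$ is independent of the Brownian motions, \eqref{push} and Jensen's inequality give, for $g\ge0$,
\begin{equation}\label{key}
\E\langle p_t^2,g\rangle\le e^{Lt}\Big\langle \E[p_0^2],\,\E\big[g(\Phi_t)\I_{\{\tau>t\}}\big]\Big\rangle .
\end{equation}
Gronwall's inequality gives $|Z_t|\le e^{LT}(|z|+|V(0)|T+\sup_{s\le T}|B_s|)$. Taking $g=|z|^{2\alpha}$ in \eqref{key}, we obtain $|z|^\alpha p\in\LL$ for all $\alpha\ge0$.

Next, for $\lambda\ge4\|a\|_\infty/h_0^2$ we have
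\[
\A\phi_\lambda=\lambda\big(a-\tfrac12\lambda h^2\big)e^{-\lambda x}\le-\tfrac14\lambda^2h_0^2e^{-\lambda x}.
\]
As $0\le\phi_\lambda\le1$ on $[0,\infty)$, It\^o's formula for $\phi_\lambda(X_{t\wedge\tau})$ shows that $\E\int_0^{T\wedge\tau}e^{-\lambda X_t}dt\le4/(\lambda h_0)^2$ for every starting point in $D$. Taking $g=e^{-\lambda x}$ in \eqref{key}, we obtain
\begin{equation}\label{decay}
\beta_p(\lambda)\le\frac{4e^{LT}}{\lambda h_0^2}\,\E\|p_0\|^2\longrightarrow0 .
\end{equation}

Finally, let $f$ be as in the statement. Then $f(\Phi_t)\I_{\{\tau>t\}}=f(\Phi_{t\wedge\tau})$, and by It\^o's formula this equals
\[
f+\int_0^t\I_{\{\tau>s\}}\Big[(\A f)(\Phi_s)\,ds+(hf_x)(\Phi_s)\,dW_s+f_z(\Phi_s)\,dB_s\Big].
\]
Because $J_s\ge e^{-LT}$, the integrands are bounded in $L^2(D)$ uniformly in $(\omega,s)$. We may therefore pair with $p_0$ and use the stochastic Fubini theorem. By \eqref{push},
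\[
\langle P_t,f\rangle=\langle p_0,f\rangle+\int_0^t\langle P_s,\A f\rangle ds+\int_0^t\langle P_s,hf_x\rangle dW_s+\int_0^t\langle P_s,f_z\rangle dB_s .
\]
The operation $\E^1$ preserves progressive measurability, annihilates integrals against $W^1$ and $B^1$, and commutes with integrals against $W^0$ and $B^0$. (The last two facts are clear for simple integrands and extend by It\^o's isometry.) Applying $\E^1$ gives \eqref{weakp}.
\end{proof}

\begin{rem}
Suppose that $\rho=\xi\rho_1\rho_2\rho_3$ and that $U_0$ is the density of $(X^1_0,\sigma^1_0)$ given $\mathcal G^0$. The first identity in \eqref{push} then says that $u_t$ is the conditional density of a surviving asset in \eqref{model}, given $W^0$, $B^0$ and $\mathcal G^0$. So our solution is the large portfolio limit of \cite[Section~2]{HK}.
\end{rem}

\section{The energy inequality and regularity of solutions}

In this section $p$ is any weak solution. Fix a smooth probability density $\eta$ with compact support in $(1,2)$, and smooth $p$ from inside the domain by setting
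\[
p^\delta_t(x,z)=\int_1^2p_t(x+\delta x',z)\,\eta(x')\,dx',\qquad x\ge0 .
\]
All $x$-derivatives of $p^\delta$ lie in $\LL$, and $p^\delta\to p$ in $\LL$ as $\delta\to0$. By Jensen's inequality,
\begin{equation}\label{trace}
\E\int_0^T\!\!\int_\R p^\delta_t(0,z)^2\,dz\,dt\le e^2\|\eta\|_\infty\,\beta_p(1/\delta)\longrightarrow0 .
\end{equation}
The parameters $\lambda$, $1/\delta$ and $1/\epsilon$ below run through the positive integers, so exceptional null sets of times can be combined.

\begin{lem}\label{energy}
We have $\sqrt{\phi_\lambda}\,p^\delta_z\in\LL$, and for almost every $t\in[0,T]$,
\begin{equation}\label{E}
\begin{aligned}
&\E\langle\phi_\lambda,p_t^2\rangle+\limsup_{\delta\to0}\E\int_0^t\big\langle\phi_\lambda,\Gamma(hp^\delta_x,p^\delta_z)\big\rangle ds\\
&\qquad\le\E\|p_0\|^2+L\int_0^t\E\|p_s\|^2ds+\|a\|_\infty\,\beta_p(\lambda).
\end{aligned}
\end{equation}
\end{lem}

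\begin{proof}
Write $v=p^\delta$ and $\phi=\phi_\lambda$. The functions
\[
G=\tfrac12h^2v_{xx}-av_x,\qquad F=chv_x-Vv
\]
belong to $\LL$. Let a superscript $\epsilon$ denote convolution in $z$ with $\epsilon^{-1}\eta(\cdot/\epsilon)$. For each $(x,z)\in D$, the value $v^\epsilon_t(x,z)$ is the pairing of $p_t$ with a function in $C_c^\infty(D)$. As the coefficients do not depend on $x$, equation \eqref{weakp} shows that it is a real-valued It\^o process with
\[
dv^\epsilon=\big(G^\epsilon+F^\epsilon_z+\tfrac12v^\epsilon_{zz}\big)dt-\rho_1(hv_x)^\epsilon dW^0_t-\rho_2v^\epsilon_z\,dB^0_t .
\]
All the coefficients here are in $\LL$. We apply It\^o's formula to $(v^\epsilon)^2$, take expectations, integrate against $\phi$, and integrate by parts in $z$. This gives
\begin{equation}\label{eps}
\begin{aligned}
\E\big\langle\phi,(v^\epsilon_t)^2-(v^\epsilon_0)^2\big\rangle=\E\int_0^t\Big\langle\phi,\ &2v^\epsilon G^\epsilon-2F^\epsilon v^\epsilon_z-(1-\rho_2^2)(v^\epsilon_z)^2\\
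&+\rho_1^2\big((hv_x)^\epsilon\big)^2+2\rho_1\rho_2\rho_3(hv_x)^\epsilon v^\epsilon_z\Big\rangle ds .
\end{aligned}
\end{equation}
The left side is at least $-\E\|p_0\|^2$, and $v^\epsilon$, $G^\epsilon$, $F^\epsilon$ and $(hv_x)^\epsilon$ are bounded in $\LL$ uniformly in $\epsilon$. Since $\rho_2^2<1$, Young's inequality shows that $\sqrt\phi\,v^\epsilon_z$ is bounded in $\LL$ as well. Hence $\sqrt\phi\,v_z\in\LL$.

Now every factor in \eqref{eps} converges strongly in the $\phi$-weighted $L^2$ norm, so \eqref{eps} holds without the superscripts $\epsilon$. Substituting for $F$ and $G$, we find
\[
\E\langle\phi,v_t^2-v_0^2\rangle=\E\int_0^t\Big\langle\phi,\ \tfrac12h^2(v^2)_{xx}-a(v^2)_x+V(v^2)_z-\Gamma(hv_x,v_z)\Big\rangle ds .
\]
We integrate the first three terms by parts, using $\phi(0)=0$, $\phi'=\lambda e^{-\lambda x}$, $\phi''\le0$ and $Vv\in\LL$:
\begin{align*}
\big\langle\phi,\tfrac12h^2(v^2)_{xx}\big\rangle&=\frac\lambda2\int_\R h^2v(0,z)^2dz+\big\langle\phi'',\tfrac12h^2v^2\big\rangle\le\frac\lambda2\|h\|_\infty^2\int_\R v(0,z)^2dz,\\
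-\big\langle\phi,a(v^2)_x\big\rangle&=\langle\phi',av^2\rangle\le\|a\|_\infty\,\lambda\langle e^{-\lambda x},v^2\rangle,\\
\big\langle\phi,V(v^2)_z\big\rangle&=-\langle\phi,V'v^2\rangle\le L\|v\|^2 .
\end{align*}
Let $\delta\to0$ with $\lambda$ fixed. The boundary term vanishes by \eqref{trace}, and we obtain \eqref{E}.
\end{proof}

\begin{thm}\label{reg}
Let $p$ be a weak solution.
\begin{enumerate}
\item If $wp_x\in\LL$, then $wp_z\in\LL$.
\item If $\inf h>0$ and \eqref{corr} is strict, then $p\in L^2(\Omega^0\times[0,T];H^1_0(D))$ and $p$ satisfies \eqref{bc}.
\end{enumerate}
\end{thm}

\begin{proof}
The right side of \eqref{E} is bounded by a constant $K$ that does not depend on $t$ or $\lambda$.

For 1, take $\lambda=1$ and note that $\frac12w^2\le\phi_1\le w^2$. Since $w$ is non-decreasing, $\|wp^\delta_x\|_\LL\le\|wp_x\|_\LL$. We also have $\Gamma(\zeta_1,\zeta_2)\ge\frac12(1-\rho_2^2)\zeta_2^2-C\zeta_1^2$ for some constant $C$. So \eqref{E} bounds $\limsup_{\delta\to0}\E\int_0^t\|wp^\delta_z\|^2ds$ independently of $t$, and weak compactness gives $wp_z\in\LL$.

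For 2, we have $\Gamma(h\zeta_1,\zeta_2)\ge c_0(\zeta_1^2+\zeta_2^2)$ for some $c_0>0$. By \eqref{E} and weak compactness, $\E\int_0^T\langle\phi_\lambda,p_x^2+p_z^2\rangle ds\le K/c_0$. As $\phi_\lambda\uparrow1$, it follows that $p_x,p_z\in\LL$. In particular, $x\mapsto p(\cdot,x,\cdot)$ is continuous from $[0,\infty)$ into $L^2(\Omega^0\times[0,T]\times\R)$. Its squared norm at $x=0$ equals $\lim_{\lambda\to\infty}\beta_p(\lambda)=0$. So the trace is zero and \eqref{bc} holds.
\end{proof}

\section{Uniqueness of solutions}

The difference $p$ of two weak solutions with the same initial function is a weak solution with $p_0=0$. We drop the non-negative term involving $\Gamma$ from \eqref{E} and let $\lambda\to\infty$. This leaves
\[
\E\|p_t\|^2\le L\int_0^t\E\|p_s\|^2ds\qquad\text{for almost every }t,
\]
so $p=0$ by Gronwall's inequality. Combining this with Theorems~\ref{exist} and~\ref{reg}, and returning to the variable $y$, we have proved our main result.

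\begin{thm}\label{main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item Any two weak solutions, and in particular any two regular solutions, coincide in $L^2([0,T]\times D)$ almost surely. Every regular solution satisfies $wu_y\in\LL$.
\item If $\inf h>0$, a weak solution exists.
\item If $\inf h>0$ and \eqref{corr} is strict, this solution is regular and belongs to $L^2(\Omega^0\times[0,T];H^1_0(D))$.
\end{enumerate}
\end{thm}

The condition $w(U_0)_x\in L^2(\Omega^0\times D)$ imposed in \cite{HK} was not needed. On the other hand, neither hypothesis in part 3 can be dropped, even when that condition holds.

\begin{thm}\label{sharp}
In each of the following cases there are data satisfying Assumption~\ref{ass}, with $q\equiv1$, $h$ positive and continuous, and $w(U_0)_x\in L^2(D)$, for which no regular solution exists:
\begin{enumerate}
\item \eqref{corr} is strict and $\inf h=0$;
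\item equality holds in \eqref{corr} and $1\le h\le9$.
\end{enumerate}
\end{thm}

\begin{rem}
In case 2 the problem is still well posed in the class of weak solutions, by Theorem~\ref{main}. We do not decide whether a stronger smoothness assumption on $h$ would restore $wu_x\in\LL$ there.
\end{rem}

\appendix

\section{Proof of Theorem~\ref{sharp}}

In both examples $q\equiv1$, $\xi=1$ and $\rho_1=\rho_2=0$, while $k$ and $\theta$ are arbitrary. Thus $z=y$, $p=u$, $\A=A$ and $V=k(\theta-z)$. The initial function is deterministic, so by uniqueness any weak solution is deterministic too.

\subsection{The case $\inf h=0$}

Take $\rho=0$, $r=1$, $h(z)=e^{-z^2}$ and $U_0=g(x)e^{-|z|}$, where $g\in C^1(0,\infty)$ has bounded support and equals $x^{1/4}$ on $(0,1)$. Suppose that $u$ is a regular solution. For large $n$, put $\epsilon=e^{-8n}$ and
\[
f(t,x,z)=(T-t)\,\eta\big((x-t)/\epsilon\big)\,\eta(z-n).
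\]
Testing the equation against $f_x$ gives
\[
\big\langle(U_0)_x,f(0,\cdot)\big\rangle=-\int_0^T\big\langle u_x,(\partial_t+\A)f\big\rangle dt .
\]
The left side is a positive constant times $\epsilon^{1/4}e^{-n}=e^{-3n}$. The operator $\partial_t+\partial_x$ annihilates $\eta((x-t)/\epsilon)$, and $h\le\epsilon$ on the support of $f$. Hence $|(\partial_t+\A)f|\le Cn$. The integral of $w^{-2}$ over this support is at most $\epsilon\int_0^T(1+(t+\epsilon)^{-1})dt\le Cn\epsilon$. By the Cauchy--Schwarz inequality, the right side is at most $Cn^{3/2}e^{-4n}\|wu_x\|_\LL$. This is a contradiction for large $n$.

\subsection{The case of equality}

Take $\rho=1$, any $r$, and $U_0=e^{-x^2-z^2}$. For measurable $h:\R\to[1,9]$, let $u^h$ be the weak solution. By \eqref{formula}, $0\le u^h\le e^{LT}$. We first treat a coefficient with a jump.

\begin{lem}\label{jump}
Suppose that $h(z_0-)=2$ and $h(z_0+)=8$, and that $h$ solves the ordinary differential equation $\frac12h'+Vh=r-\frac12h^2$ on an interval on each side of $z_0$. Then $wu^h_x\notin\LL$.
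\end{lem}

\begin{proof}
Suppose that $u=u^h$ has $wu_x\in\LL$, so that $wu_z\in\LL$ by Theorem~\ref{reg}. For $\mu>0$ set
\[
v=\int_0^T(T-t)e^{-\mu t}u_t\,dt,\qquad F=\mu v+\int_0^Te^{-\mu t}u_t\,dt-TU_0 .
\]
Then $\A^*v=F$ in $D$. The functions $v$ and $F$ are bounded, $v\ge0$, and $wv_x,wv_z,wF_x\in L^2(D)$. We fix $\mu$ so large that $\mu v-F\ge c_0>0$ near the point $(0,z_0)$.

Replace the coordinate $x$ by $s=x-\int_{z_0}^zh$. This change is bi-Lipschitz with unit Jacobian; it turns $\partial_x$ into $\partial_s$ and $\partial_z$ into $\partial_z-h\partial_s$. For small $s>0$, the curve on which $s$ is constant meets $\partial D$ at $z=z_0-d$, where $d=s/2+O(s^2)$. We work in the region $0<s<s_0$, $z_0-d<z<z_0+\ell$, with $s_0$ and $\ell$ small.

Since $v\in H^1_{\rm loc}(D)$, Lipschitz test functions are allowed. In the new coordinates, the equation reads
\[
\iint\Big[-j\varphi_z+\tfrac12h\,(v\varphi_s)_z+(a-Vh)v\varphi_s\Big]=\iint F\varphi,\qquad j=\tfrac12v_z-Vv,
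\]
for smooth $\varphi$ with compact support in the region. Integrate the second term by parts. By the equation for $h$, the second and third terms cancel except for the contribution of the jump. So, with $m(s)=v(s,z_0)$, for almost every $s$ we have
\[
j_z=F\ \text{ on each side of }z_0,\qquad 3m'=j(z_0-)-j(z_0+).
\]
In particular $v(s,\cdot)$ is continuous up to $z_0-d$. It vanishes there for almost every $s$, by Fatou's lemma and $\beta_u(\lambda)\to0$.

Put $\mathcal L\chi=\frac12\chi''+V\chi'$. On an interval $[z_1,z_2]$ on either side of $z_0$, Green's identity is
\[
\int_{z_1}^{z_2}(F\chi-v\mathcal L\chi)\,dz=\big[j\chi-\tfrac12v\chi'\big]_{z_1}^{z_2}.
\]
We make three choices of $\chi$.
\begin{enumerate}
\item On $[z_0,z_0+\ell]$, take a smooth $\chi$ vanishing near $z_0+\ell$, with $\chi(z_0)=\mathcal L\chi(z_0)=0$ and $\chi'(z_0)=2$. Then $m=\int(F\chi-v\mathcal L\chi)dz$. Since $|\chi|+|\mathcal L\chi|\le C(z-z_0)\le Cw(x)$, differentiating in $s$ gives $m'\in L^2(0,s_0)$.
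\item On $[z_0-d,z_0]$, solve $\mathcal L\chi=0$ with $\chi(z_0-d)=0$ and $\chi(z_0)=1$. Then $\chi'(z_0)=2/s+O(1)$, so $j(z_0-)=m/s+O(m+s)$.
\item On $[z_0,z_0+\ell]$, solve $\mathcal L\chi=\mu\chi$ with $\chi(z_0)=1$ and $\chi(z_0+\ell)=0$. By the maximum principle $\chi\ge0$, so $\chi'(z_0+\ell)\le0$. Thus
\[
j(z_0+)=\int(\mu v-F)\chi\,dz-\tfrac12(v\chi')(z_0+\ell)+\tfrac12m\chi'(z_0)
\]
is bounded, and is at least $c_1-Cm$ for some $c_1>0$.
\end{enumerate}
By 2 and 3, the function $3m'-m/s$ is bounded and is at most $-c_1+C(m+s)$. By 1, it follows that $m/s\in L^2(0,s_0)$, so $m(0+)=0$ and $m=O(\sqrt s)$. Therefore $s^{-1/3}m\to0$ as $s\to0$, while
\[
(s^{-1/3}m)'=\tfrac13s^{-1/3}(3m'-m/s)<0
\]
for almost every small $s$. This contradicts $m\ge0$.
\end{proof}

It remains to pass to a continuous coefficient. Let $N(h)=\|wu^h_x\|_\LL\in[0,\infty]$. Suppose that $h_n\to h$ almost everywhere, all these functions taking values in $[1,9]$. The moment bounds in Theorem~\ref{exist} and the bound \eqref{decay} are uniform in $n$, and the corresponding functions $\A f$ converge in $L^2(D)$ for each test function $f$. Hence every weak limit point of $u^{h_n}$ in $\LL$ is a weak solution for $h$, and so equals $u^h$. It follows that $N(h)\le\liminf N(h_n)$.

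Let $\mathcal H$ be the complete metric space of continuous functions $\R\to[1,9]$ under locally uniform convergence, and suppose that $N$ is finite on $\mathcal H$. By Baire's theorem, $N$ is bounded on a non-empty open subset. This subset contains all members of $\mathcal H$ that agree with some $h_*$ on some interval $[-R,R]$.

Choose $h$ as in Lemma~\ref{jump}, with $z_0=R+1$, continuous away from $z_0$, and equal to $h_*$ on $[-R,R]$. It is an almost everywhere limit of such members of $\mathcal H$, so $N(h)<\infty$, contradicting the lemma. Thus $N(h)=\infty$ for some $h\in\mathcal H$. For this $h$ the only weak solution is not regular, which completes the proof.

\end{document}
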